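\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in,right=1.2in]{geometry}

\newcommand{\cp}{\mathcal P}
\newcommand{\ce}{\mathcal E}
\newcommand{\ch}{\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{nota}[teo]{Notation}
\theoremstyle{remark}
\newtheorem{ejem}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\title{On fibred biset functors and central extensions of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Romero showed that a simple fibred biset functor can have non-isomorphic minimal
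groups when the fibre $C$ is cyclic of order four, and classified the simple
functors when $C$ has prime order. This note derives both results from one fact,
proved with ordinary bisets: a simple functor determines a group $E$ containing
$C$ in its center, and its minimal groups are the smallest subgroups $G$ of $E$
with $GC=E$.
\end{abstract}

\section*{Introduction}

Fix a finite abelian group $C$ and a non-zero commutative ring $R$ with identity.
The monomial Burnside ring $RB_C^1(G)$ of Dress \cite{dress} has as a basis the
isomorphism classes of transitive $(G\times C)$-sets on which $C$ acts freely.
Let $\cp$ be the category of finite groups with
$\Hom_\cp(H,G)=RB_C^1(G\times H)$ and the following composition. For a
$(G\times H\times C)$-set $X$ and an $(H\times K\times C)$-set $Y$, one forms the
set of orbits of $H\times C$ on $X\times Y$ under
\begin{equation}\label{comp}
(h,c)(x,y)=\big((h,c)x,\ (h,c^{-1})y\big),
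\end{equation}
lets $C$ act on it through $X$, and keeps the part where this action is free.
The $R$-linear functors from $\cp$ to $R$-Mod are the \emph{fibred biset
functors} of Boltje and Co\c{s}kun \cite{bc}. They are also the modules over the
Green biset functor $A=RB_C^1$, see \cite{fibred}.

A \emph{minimal group} for a functor $S$ is a group $G$ of least order with
$S(G)\neq0$. Let $I(G)$ be the ideal of $\End_\cp(G)$ spanned by the morphisms
that factor through groups of order less than $|G|$, and put
$\hat A(G)=\End_\cp(G)/I(G)$. A conjecture of Bouc, recorded in \cite{green},
predicted that the simple modules over any Green biset functor $A$ correspond to
the couples $(G,V)$ with $V$ a simple $\hat A(G)$-module, up to isomorphism.
Romero disproved it for one fibre and proved it for others.

\begin{teo}[Romero \cite{fibred}]\label{main}
\leavevmode
\begin{itemize}
\item[i)] If $C$ is cyclic of order four, some simple fibred biset functor has
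both $D_8$ and $Q_8$ as minimal groups.
\item[ii)] If $C$ has prime order, the minimal groups of a simple fibred biset
functor $S$ are all isomorphic, and $\hat A(G)$ is isomorphic to the algebra
$\ch(G)$ of Notation~\ref{alg} for every $G$. Sending $S$ to $(G,S(G))$, with $G$
minimal for $S$, is a bijection from the isomorphism classes of simple functors
to the equivalence classes of couples $(G,V)$ with $V$ a simple $\ch(G)$-module.
\end{itemize}
\end{teo}

The proof in \cite{fibred} uses a Mackey formula and a decomposition for fibred
bisets, Goursat's Lemma in triple products, and results of \cite{green}. Boltje
and Co\c{s}kun \cite{bc} classified the simple functors for every abelian fibre,
by means of idempotents, a covering algebra, reduced pairs and a linkage relation.
They also found non-isomorphic minimal groups, independently. Their cohomological
criterion for linkage is the closest precedent for our use of central extensions.
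A theory of the same kind for the shifted Burnside functor is given in \cite{cm}.

We use none of these results. Instead we regard $G$ as the split extension
$G\times C$ and add the non-split central extensions to the category. This
creates no new simple functors, and in the larger category Bouc's argument for
ordinary biset functors \cite{bouc96,biset} applies unchanged. It identifies the
minimal groups for every $C$ (Proposition~\ref{key}). Part i) then says that the
Pauli group contains $D_8$ and $Q_8$, and the products in part ii) come from
composing group homomorphisms. The only result we quote is Bouc's decomposition
of an ordinary transitive biset.

\section{Definitions}

Groups and bisets are finite, and $\Phi(G)$ is the Frattini subgroup of $G$. We
begin with a standard lemma, which goes back to \cite{bouc96}.

\begin{lema}\label{general}
Let $X$ be an object of an essentially small $R$-linear category.
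\begin{itemize}
\item[a)] Up to isomorphism, $S\mapsto S(X)$ is a bijection from the simple
functors with $S(X)\neq0$ to the simple $\End(X)$-modules. We write
$V\mapsto S_{X,V}$ for its inverse.
\item[b)] For such an $S$ and any object $Y$, we have $S(Y)=0$ if and only if all
composites $X\to Y\to X$ annihilate $S(X)$.
\end{itemize}
\end{lema}
\begin{proof}
A non-zero functor $S$ is simple if and only if
\begin{equation}\label{simple}
\Hom(Y,Z)\,v=S(Z)\quad\text{for all objects $Y,Z$ and all $0\neq v\in S(Y)$}.
\end{equation}
This gives b) and the simplicity of $S(X)$. If $V$ is simple, the functor
$L=\Hom(X,-)\otimes_{\End(X)}V$ is generated by any non-zero element of $L(X)=V$,
so its proper subfunctors are those vanishing at $X$. Their sum $J$ is the unique
maximal subfunctor, and $S_{X,V}=L/J$ is simple with value $V$ at $X$. Any simple
$S$ with $S(X)\cong V$ is a quotient of $L$ through $f\otimes v\mapsto fv$, hence
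is isomorphic to $S_{X,V}$.
\end{proof}

\begin{defi}
A \emph{$C$-group} is a group $E$ with an embedding of $C$ in $Z(E)$, which we
treat as an inclusion. A \emph{$C$-homomorphism} is a homomorphism that is the
identity on $C$. A \emph{$C$-subquotient} of $E$ is the image, under a
$C$-homomorphism, of a subgroup containing $C$. A \emph{supplement} in $E$ is a
subgroup $G$ with $GC=E$. We write $s(E)$ for the least order of a supplement,
and call the supplements of that order \emph{smallest}.
\end{defi}

\begin{rem}\label{supp}
Let $q:Q\to M$ be a surjective $C$-homomorphism, where
$C\leqslant Q\leqslant G\times C$. Then $Q=G_1\times C$ with $G_1\leqslant G$, and
$q(G_1)$ is a supplement in $M$. So $s(M)\leqslant|G|$. If equality holds, then
$Q=G\times C$ and $q$ maps $G$ isomorphically onto a smallest supplement.
\end{rem}

For $C$-groups $E$ and $F$, call an $(E,F)$-biset \emph{central} if $cx=xc$ for
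all $c\in C$ and all points $x$. Identity bisets are central, and so is the usual
product $X\times_FY$ of central bisets. In a transitive central biset all points
have the same stabilizer in $C$, and an element of $C$ that fixes $x$ or $y$
fixes $[x,y]\in X\times_FY$. Hence, in the $R$-linear category of $C$-groups and
central bisets, the transitive bisets that are not $C$-free span an ideal.

\begin{defi}
Let $\ce$ be the quotient of that category by this ideal. A basis of
$\Hom_\ce(F,E)$ is given by the isomorphism classes of transitive $C$-free
central $(E,F)$-bisets. We call these bisets \emph{basic}.
\end{defi}

A central $(G\times C,H\times C)$-biset is the same as a
$(G\times H\times C)$-set, through $(g,h,c)x=(g,c)\,x\,(h,1)^{-1}$, and the
product over $H\times C$ is the set of orbits of (\ref{comp}). So
\emph{$G\mapsto G\times C$ identifies $\cp$ with a full subcategory of $\ce$}.

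A $C$-homomorphism $f:E\to F$ makes the set $F$ into a basic $(F,E)$-biset $f_*$
and a basic $(E,F)$-biset $f^*$. Clearly
\begin{equation}\label{rules}
(gf)_*=g_*f_*,\qquad (gf)^*=f^*g^*,\qquad f_*f^*=1\ \text{ if $f$ is surjective}.
\end{equation}

Let $X$ be a basic $(E,F)$-biset and $x\in X$. The stabilizer
$L=\{(e,f)\mid ex=xf\}$ has projections $P=\{e\mid ex\in xF\}$ and
$Q=\{f\mid xf\in Ex\}$. Put $M=P/\{e\mid ex=x\}$, with quotient map $p:P\to M$.
By Goursat's Lemma and Bouc's decomposition \cite[2.3.25, 2.3.26]{biset}, there is
a surjective homomorphism $q:Q\to M$ such that
\begin{equation}\label{dec}
L=\{(e,f)\in P\times Q\mid p(e)=q(f)\}\qquad\text{and}\qquad X\cong i_*\,p^*q_*\,j^*,
\end{equation}
where $i:P\to E$ and $j:Q\to F$ are the inclusions. Since $(c,c)\in L$ for all
$c\in C$, and $C$ acts freely, $P$, $Q$ and $M$ are $C$-groups and the four maps
are $C$-homomorphisms. We call $M$ the \emph{middle group} of $X$. Up to
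$C$-isomorphism it does not depend on $x$. Thus $X$ factors in $\ce$ through its
middle group, which is a $C$-subquotient of both $E$ and $F$.

\section{Fibred biset functors}

\begin{lema}\label{factor}
\leavevmode
\begin{itemize}
\item[a)] If $G$ is a supplement in $E$, then $E$ is a retract of $G\times C$ in
$\ce$. In particular this holds for $G=E$.
\item[b)] If a basic biset occurs in a composite $F\to K\to E$ of $\ce$, then its
middle group is a $C$-subquotient of $K$.
\end{itemize}
\end{lema}
\begin{proof}
a) Multiplication is a surjective $C$-homomorphism $m:G\times C\to E$, so
$m_*m^*=1$.

b) The biset is the orbit of a point $z=[x,y]$ in some product $X\times_KY$ of
basic bisets. The subgroup $N=\{k\in K\mid xk\in Ex,\ ky\in yF\}$ contains $C$. For
$k\in N$, choose $e\in E$ with $ex=xk$. Then $ez=[x,ky]\in zF$, so $e$ has a class
in the middle group at $z$, and this class depends only on $k$. We obtain a
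$C$-homomorphism from $N$ to the middle group. It is surjective, because $ez=zf$
means that $ex=xk$ and $ky=yf$ for some $k\in K$.
\end{proof}

\begin{coro}\label{extend}
Restriction to $\cp$ is a bijection between the isomorphism classes of simple
functors on $\ce$ and those of simple fibred biset functors.
\end{coro}
\begin{proof}
The restriction of a simple functor is non-zero by Lemma~\ref{factor}\,a), hence
simple by (\ref{simple}). For each $G$, Lemma~\ref{general}\,a) classifies the
simple functors on $\ce$ not vanishing at $G\times C$, and those on $\cp$ not
vanishing at $G$, by the simple modules of the same algebra. Restriction respects
these classifications.
\end{proof}

We write $\tilde S$ for the simple functor on $\ce$ extending $S$, so that
$\tilde S(G\times C)=S(G)$.

\begin{prop}\label{key}
Let $S$ be a simple fibred biset functor and $E$ a $C$-group of least order with
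$\tilde S(E)\neq0$. Up to isomorphism, the minimal groups for $S$ are exactly the
smallest supplements in $E$. Every $C$-group $E$ arises in this way from some $S$.
\end{prop}
\begin{proof}
If $G$ is a supplement in $E$, then $S(G)\neq0$ by Lemma~\ref{factor}\,a).
Conversely, let $G$ be any group with $S(G)\neq0$. By (\ref{simple}), some basic
$(E,G\times C)$-biset acts as a non-zero map. Its middle group $M$ then satisfies
$\tilde S(M)\neq0$ and is a $C$-subquotient of $E$, so $M\cong E$ by minimality.
Hence $E$ is a $C$-subquotient of $G\times C$. By Remark~\ref{supp},
$|G|\geqslant s(E)$, with equality only if $G$ is isomorphic to a smallest
supplement. This proves the first assertion.

Now let $E$ be any $C$-group. The endomorphisms of $E$ that factor through smaller
$C$-groups span an ideal. It is proper by Lemma~\ref{factor}\,b), since the
identity has middle group $E$. Choose a simple $\End_\ce(E)$-module $W$
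annihilated by this ideal. By Lemma~\ref{general}\,b), $S_{E,W}$ vanishes on all
smaller $C$-groups, and we take for $S$ its restriction to $\cp$.
\end{proof}

\subsection*{The counterexample}

\begin{ejem}
Let $C=\{\pm1,\pm i\}$, and let $E\leqslant GL_2(\mathbb C)$ be the Pauli group,
of order $16$, generated by the scalars in $C$ and the matrices
\[
x=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
y=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
As $x^2=y^2=1$ and $xy=-yx$, we have $\langle x,y\rangle\cong D_8$ and
$\langle ix,iy\rangle\cong Q_8$. Both are supplements. They are smallest, because
every supplement is a non-abelian $2$-group. Proposition~\ref{key} now gives part
i) of Theorem~\ref{main}.
\end{ejem}

\subsection*{The simple functors for a fibre of prime order}

In this subsection $C$ has prime order. Let $G$ be a smallest supplement in a
$C$-group $E$. There are two possibilities.
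\begin{itemize}
\item $G\cap C=1$. Then $E=G\times C$, and every smallest supplement is isomorphic
to $E/C$.
\item $C\leqslant G$. Then $G=E$ is the only supplement. Having no proper
supplement is equivalent to $C$ lying in every maximal subgroup, that is, to
$C\leqslant\Phi(E)$.
\end{itemize}
By Proposition~\ref{key}, \emph{the minimal groups of a simple functor are
therefore all isomorphic}.

Below, juxtaposition of maps is composition and a dot is the pointwise product.
Let $Y_G$ be the set of injective homomorphisms $C\to Z(G)\cap\Phi(G)$. Take
$\zeta\in Y_G$ and $t\in\Hom(G,C)$. Then $t\zeta$ is trivial, since $\ker t$ is
either $G$ or a maximal subgroup. Also, $\beta\cdot\zeta t$ is an automorphism for
every $\beta\in\Aut(G)$, since it is an endomorphism that is surjective modulo
$\Phi(G)$.

\begin{nota}\label{alg}
Let $\ch(G)$ be the free $R$-module on symbols $X_{t,\sigma}$ and
$Y_{\omega,\zeta}$, where $t\in\Hom(G,C)$, $\sigma,\omega\in\Out(G)$ and
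$\zeta\in Y_G$, with the product
\begin{align*}
X_{t,\sigma}X_{u,\tau}&=X_{t\tau\cdot u,\ \sigma\tau},&
Y_{\omega,\zeta}X_{t,\sigma}&=Y_{\omega\sigma\cdot\zeta t,\ \zeta},\\
X_{t,\sigma}Y_{\omega,\zeta}&=Y_{\sigma\omega\cdot\sigma\zeta t\omega,\ \sigma\zeta},&
Y_{\omega,\zeta}Y_{\alpha,\chi}&=
\begin{cases}Y_{\omega\alpha,\,\zeta}&\text{if }\zeta=\omega\chi,\\
0&\text{otherwise.}\end{cases}
\end{align*}
Lemma~\ref{ess} will show that this is a well-defined associative algebra. An
isomorphism $\varphi:G\to H$ transports $X_{t,\sigma}$ to
$X_{t\varphi^{-1},\,\varphi\sigma\varphi^{-1}}$ and $Y_{\omega,\zeta}$ to
$Y_{\varphi\omega\varphi^{-1},\,\varphi\zeta}$. Couples $(G,V)$ and $(H,W)$ are
\emph{equivalent} if $V$ is isomorphic to the pullback of $W$ along some such
$\varphi$.
\end{nota}

This is the algebra $R\mathcal Y_G\oplus R\hat G$ of \cite{fibred}, where
$\hat G=\Hom(G,C)\rtimes\Out(G)$ and $\mathcal Y_G=\Out(G)\times Y_G$. The mixed
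products are set to zero there when certain maps fail to be automorphisms, which
by the remarks above never happens. If $|C|$ does not divide $|Z(G)|$, then $Y_G$
is empty and $\ch(G)=R\hat G$.

By Lemma~\ref{general}\,b), a group $G$ is minimal for a simple functor $S$ if and
only if $S(G)$ is non-zero and annihilated by $I(G)$. By
Lemma~\ref{general}\,a), the simple functors with minimal group $G$ thus
correspond to the simple $\hat A(G)$-modules, through $S\mapsto S(G)$ and
$V\mapsto S_{G,V}$. We have seen that $S$ determines $G$ up to isomorphism. An
isomorphism $\varphi:G\to H$ gives an isomorphism $(\varphi\times\mathrm{id}_C)_*$
in $\cp$, which identifies $S(G)$ with the pullback of $S(H)$. So the next lemma
completes the proof of Theorem~\ref{main}.

\begin{lema}\label{ess}
There are isomorphisms of $R$-algebras $\hat A(G)\cong\ch(G)$, compatible with
transport along group isomorphisms.
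\end{lema}
\begin{proof}
A basic biset with middle group $M$ factors through $K\times C$ for every
supplement $K$ in $M$, by Lemma~\ref{factor}\,a). Conversely, if it occurs in a
composite through some $K\times C$, then $s(M)\leqslant|K|$, by
Lemma~\ref{factor}\,b) and Remark~\ref{supp}. So $I(G)$ is spanned by the basic
bisets with $s(M)<|G|$, and the remaining ones give a basis of $\hat A(G)$. By
(\ref{dec}) and Remark~\ref{supp}, these are the bisets $p^*q_*$, where
$p,q:G\times C\to M$ are $C$-homomorphisms mapping $G$ isomorphically onto
smallest supplements. We go through the two possibilities for $M$.

If $p(G)\cap C=1$, then $p$ and $q$ are isomorphisms and $p^*q_*=(p^{-1}q)_*$. The
$C$-automorphisms of $G\times C$ are the maps
\[
a_{t,\sigma}(g,c)=(\sigma(g),\,t(g)c),\qquad t\in\Hom(G,C),\ \sigma\in\Aut(G),
\]
and we put $X_{t,\sigma}=(a_{t,\sigma})_*$. Otherwise $p(G)=q(G)=M$ and
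$C\leqslant\Phi(M)$. Identifying $G$ with $M$ through $p$, we may assume that
$M=G_\zeta$, the group $G$ with an embedding $\zeta\in Y_G$. Then $p=q_{1,\zeta}$
and $q=q_{\omega,\zeta}$ for some $\omega\in\Aut(G)$, where
\[
q_{\omega,\zeta}:G\times C\to G_\zeta,\qquad (g,c)\mapsto\omega(g)\zeta(c),
\]
and we put $Y_{\omega,\zeta}=q_{1,\zeta}^*(q_{\omega,\zeta})_*$. Conversely, every
$X_{t,\sigma}$ and every $Y_{\omega,\zeta}$ has $s(M)=|G|$.

The stabilizers of these bisets are
\[
\{(v,w)\mid v=a_{t,\sigma}(w)\}\qquad\text{and}\qquad
\{(v,w)\mid q_{1,\zeta}(v)=q_{\omega,\zeta}(w)\}.
\]
The elements with $w=1$ distinguish the two types and determine $\zeta$, and the
stabilizer then determines $(t,\sigma)$ or $\omega$. Conjugating it leaves $t$ and
$\zeta$ unchanged and composes $\sigma$ or $\omega$ with an arbitrary inner
automorphism. So our basis is indexed as in Notation~\ref{alg}, and the
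stabilizers show that the indexing is compatible with transport.

The products follow from (\ref{rules}). The two in the first row are given by
\[
a_{t,\sigma}a_{u,\tau}=a_{t\tau\cdot u,\,\sigma\tau}\qquad\text{and}\qquad
q_{\omega,\zeta}\,a_{t,\sigma}=q_{\omega\sigma\cdot\zeta t,\,\zeta}.
\]
Next, $\theta=\sigma\cdot\sigma\zeta t$ is a $C$-isomorphism
$G_\zeta\to G_{\sigma\zeta}$, because $t\zeta$ is trivial, and
$q_{1,\sigma\zeta}\,a_{t,\sigma}=\theta q_{1,\zeta}$. Hence
$(a_{t,\sigma})_*q_{1,\zeta}^*=q_{1,\sigma\zeta}^*\theta_*$, and so
$X_{t,\sigma}Y_{\omega,\zeta}=Y_{\theta\omega,\,\sigma\zeta}$, as required.

Finally, $Y_{\omega,\zeta}Y_{\alpha,\chi}=q_{1,\zeta}^*\,Z\,(q_{\alpha,\chi})_*$,
where $Z=(q_{\omega,\zeta})_*q_{1,\chi}^*$ is the transitive biset
$G_\zeta\times_{G\times C}G_\chi$. If $\zeta=\omega\chi$, then $\omega$ is a
$C$-isomorphism $G_\chi\to G_\zeta$ and $q_{\omega,\zeta}=\omega q_{1,\chi}$. So
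$Z=\omega_*$ and the product is $Y_{\omega\alpha,\zeta}$. If instead
$\zeta(c)\neq\omega\chi(c)$ for some $c$, then $v=(\chi(c)^{-1},c)$ lies in the
kernel of $q_{1,\chi}$ but not in that of $q_{\omega,\zeta}$. The non-trivial
element $q_{\omega,\zeta}(v)$ then fixes the point $[1,1]$ of $Z$. So $Z$ is zero
in $\ce$ or has a middle group of order less than $|G|$, and the product lies in
$I(G)$ by Lemma~\ref{factor}\,a).
\end{proof}

\subsection*{Other fibres}

Proposition~\ref{key} also locates the exact boundary between the two parts of
Theorem~\ref{main}. This is not needed above.

\begin{coro}
Let $C$ be a finite abelian group. Every simple fibred biset functor has a unique
minimal group, up to isomorphism, if and only if the exponent of $C$ is
square-free.
\end{coro}
\begin{proof}
Suppose the exponent is square-free, and let $G$ and $H$ be smallest supplements
in a $C$-group $E$. We can write $C=(G\cap C)\times C'$, and then $E=G\times C'$.
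The projection onto $G$ takes $H$ to a supplement contained in $G$, hence onto
$G$. So $H\cong G$.

Suppose instead that $z\in C$ has order $\ell^2$, with $\ell$ prime. Let
$G=\langle x,y\rangle$ be non-abelian of order $\ell^3$ with $x^\ell=y^\ell=1$, and
let $E$ be the central product of $G$ and $C$ in which the commutator of $x$ and
$y$ is $z^\ell$. Every supplement maps onto $E/C$, of order $\ell^2$, and contains
$E'=\langle z^\ell\rangle\leqslant C$. So $G$ and $H=\langle xz,yz\rangle$, both of
order $\ell^3$, are smallest supplements. For $\ell=2$ they are $D_8$ and $Q_8$.
For odd $\ell$, the group $G$ has exponent $\ell$ while $xz$ has order $\ell^2$.
In either case $G\not\cong H$.
\end{proof}

\end{document}
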